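\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\hP}{\widehat{\mathsf P}}
\newcommand{\hE}{\widehat{\mathsf E}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}
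\newcommand{\vs}{\varsigma}

\begin{document}

\title[Quenched limits for biased walk on percolation clusters]
{Blocked clock processes and quenched limit theorems for biased random walk on supercritical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on the blocking approach to clock processes of Gayrard and \v Svejda, we give conditions under which a directionally transient walk in a fixed environment can be coupled with the annealed walk, with errors polynomially smaller than its fluctuations. We verify them for the biased random walk on the supercritical percolation cluster of $\Z^d$, for all $d\ge2$, all $p>p_c$ and every bias. It follows that the quenched functional central limit theorem holds whenever the trapping exponent $\gamma$ exceeds $2$, as conjectured by Ben Arous and Fribergh. When $\gamma\le 2$, every annealed limit theorem for the hitting times on their natural scale, along any subsequence, holds for almost every cluster.
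\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

We introduce the model and review what is known about it in Section \ref{S1.1}. A general criterion for comparing quenched and annealed clock processes is stated in Section \ref{S1.2}. Its consequences for percolation clusters are collected in Section \ref{S1.3}.

\subsection{Biased random walk on percolation clusters and its clock process}\label{S1.1}

Let $d\ge2$ and let $\bP$ be the law of Bernoulli bond percolation $\omega$ on $\Z^d$ with parameter $p\in(p_c,1)$. Let $\cI$ be the event that the origin lies in the infinite cluster, and set $\bP^*=\bP(\,\cdot\mid\cI)$. Fix $\lambda>0$ and a unit vector $\ell\in\R^d$. An open edge $\{x,y\}$ is given the conductance $e^{\lambda(x+y)\cdot\ell}$, and a closed edge the conductance $0$. The \emph{biased random walk} $X$ crosses an edge at its current position with probability proportional to the conductance; at an isolated vertex it stays put. Its law started from $x$, the \emph{quenched} law, is denoted by $P^\omega_x$. We write
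\[
\sP=\bP\otimes P_0^\omega,\qquad \PP=\sP(\,\cdot\mid\cI),
\]
and call $\PP$ the \emph{annealed} law. The \emph{level} of a vertex $x$ is $\phi(x)=x\cdot\ell$. We set $H_s=\{x:\phi(x)\ge s\}$ and define the \emph{clock process}
\begin{equation}\label{clock}
T_s=\inf\{m\ge0: X_m\in H_s\},\qquad s\ge0.
\end{equation}

The rigorous study of this model began with Berger, Gantert and Peres \cite{BGP} and Sznitman \cite{Sz}. The walk is transient in the direction $\ell$ and has a deterministic velocity $v$. This velocity is non-zero for a weak bias and vanishes for a strong one, because dead ends of the cluster then act as traps. Fribergh and Hammond \cite{FH} located the transition. Let $\mathrm{BK}$ be the minimum, over infinite open self-avoiding paths from the origin, of the largest value of $-\phi$ on the path. They proved that
\begin{equation}\label{gamma}
\gamma=-\frac1{2\lambda}\lim_{n\to\infty}\frac1n\log\bP^*(\mathrm{BK}>n)
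\end{equation}
exists in $(0,\infty)$, that $v\neq0$ if $\gamma>1$, and that $\PP$-a.s.\ $T_n=n^{1/\gamma+o(1)}$ if $\gamma\le1$. For $\gamma>2$ they showed that, under $\PP$,
\begin{equation}\label{CLT}
\Bigl(n^{-1/2}\bigl(X_{\lfloor nt\rfloor}-ntv\bigr)\Bigr)_{t\ge0}\ \Longrightarrow\ B,
\end{equation}
where $B$ is a Brownian motion with non-degenerate covariance. For $1<\gamma<2$, Bowditch and Croydon \cite{BC} proved that the fluctuations have exponent $1/\gamma$. The natural scale for the fluctuations of $T_n$ is therefore $n^{\kappa+o(1)}$, where
\begin{equation}\label{kappa}
\kappa=1/\min(\gamma,2).
\end{equation}

The convergence \eqref{CLT} involves an average over the environment. Ben Arous and Fribergh \cite[Section 4]{BF} conjectured that it also holds in almost every fixed cluster. For the unbiased walk this is a theorem \cite{BB,MP}, but the proofs use a reversible probability measure for the environment seen from the particle, which the bias destroys. The passage from annealed to quenched limits is not automatic for trapped walks: in dimension one, quenched limits fail to exist in the zero speed regime \cite{PZ}.

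For directionally transient walks the usual route is that of Bolthausen and Sznitman \cite{BS}, who bound the variance of quenched expectations by following two walks in the same environment. Berger and Zeitouni \cite{BZ} and Rassoul-Agha and Sepp\"al\"ainen \cite{RS} obtained quenched invariance principles in this way for ballistic walks in i.i.d.\ site environments in all $d\ge2$, assuming moments of high order for the regeneration times. The directed walk on the backbone of oriented percolation is treated in \cite{BCDG}. For biased walks among strictly positive heavy tailed conductances, the annealed limit of \cite{FK} was made quenched by Fribergh, Lions and Scali \cite{FLS} for $d\ge5$, and by De Ambroggio and Scali \cite{DS} in lower dimensions. None of these results covers the present model. Here the walk is not elliptic, the environment is conditioned on a non-local event, and $\gamma$, which limits the integrability of the trapping times, can take any positive value.

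In the study of aging, almost sure results are obtained differently. Gayrard and \v Svejda \cite{GS}, continuing \cite{BG}, cut the clock into blocks and keep the environment fixed. By the Markov property, the conditional law of a block is a function of the vertex where it starts. Their conditions, derived from a theorem of Durrett and Resnick \cite{DR}, bear on averages of such functions against the mean empirical measure of the starting points. They are checked by concentration in the environment along a geometric sequence of scales. In the present paper we apply this idea to the clock \eqref{clock}. One change is needed. For rational directions $\ell$ no limit is expected in the zero speed regime \cite{BF}, so we cannot aim at a given L\'evy measure. We use the conditional laws of the blocks to build a coupling instead.

\subsection{Main results}\label{S1.2}

The criterion of this subsection only uses that $X$ is a Markov chain on $\Z^d$ under $P^\omega_0$, with $\phi(X_m)\to\infty$. The block length $\theta$ will always be a power of $2$. Set $\sigma_0=0$, $J_k=X_{\sigma_k}$ and
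\[
\sigma_{k+1}=\inf\{m>\sigma_k:\phi(X_m)\ge\phi(J_k)+\theta\}.
\]
We call $(\sigma_k)$ the \emph{blocked clock}. Let $Q_x$ be the law of $(\sigma_1,J_1-x)$ under $P^\omega_x$, restricted to $\{\sigma_1<\infty\}$. Let $\mu=\bE^*Q_0$ be the annealed law of the first block.

We compare $Q_x$ with $\mu$ at a resolution $b=b_\theta$ in time and $a=a_\theta$ in space. With $\chi(u)=(1-|u|)_+$, the functions
\[
f_i(t,x)=\chi(t/b-i_0)\prod_{j=1}^d\chi(x_j/a-i_j),\qquad i=(i_0,\dots,i_d)\in\Z^{d+1},
\]
form a partition of unity. Given $\e>0$, put $K=\lfloor\theta^\e\rfloor$ and define
\begin{equation}\label{Dpi}
D(x)=\sum_i\bigl(\mu f_i-Q_xf_i\bigr)_+,\qquad
\pi(x)=\frac1K\sum_{k=0}^{K-1}P_0^\omega(J_k=x).
\end{equation}
Thus $D(x)$ measures how atypical a block started at $x$ is, and $\pi$ is the mean empirical measure of the starting points. Both depend on $\omega$ and $\theta$. The following conditions are required for all large $\theta$, with some constant $c_1\in(0,1/24)$.

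\medskip
\noindent\textbf{(A-1)} For all $i$, $\ \bE^*\bigl[(Q_0f_i-\mu f_i)^2\bigr]\le\theta^{-1/3}$.

\medskip
\noindent\textbf{(A-2)} There is a set $\cJ\subset\Z^{d+1}$ with $|\cJ|\le\theta^{1/8}$ and $\sum_{i\notin\cJ}\mu f_i\le\theta^{-c_1}$.

\medskip
\noindent\textbf{(A-3)} $\ \bE^*\sum_x\pi(x)D(x)\le K^{d+1}\bigl(\bE^*D(0)+\theta^{-1}\bigr)$.
\medskip

In a coupling of $P^\omega_0$ and $\PP$, we write $X$ for the quenched walk and put a tilde on all objects attached to the annealed one.

\begin{theorem}\label{T1}
Assume (A-1)--(A-3) with $\e\le c_1/(3d+6)$. Then $\bP^*$-a.s., for all large $\theta$, there is a coupling of $P_0^\omega$ and $\PP$ under which, with probability at least $1-2\theta^{-c_1/4}$,
\[
|\sigma_k-\wt\sigma_k|\le4Kb\quad\text{and}\quad|J_k-\wt J_k|_\infty\le4Ka\qquad\text{for all }k\le K.
\]
\end{theorem}

Condition (A-1) says that a single block is self-averaging, and (A-2) is a tightness condition. Condition (A-3) prevents the walk from selecting starting points whose blocks are atypical. No condition is placed on the shape of $\mu$.

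\subsection{Application to the percolation cluster}\label{S1.3}

From now on $d\ge2$, $p\in(p_c,1)$, $\lambda>0$ and $\ell$ are arbitrary. Our central result is the following coupling.

\begin{theorem}\label{T2}
There are $\delta>0$ and a deterministic sequence $\theta_n\le n^{1-\delta}$ such that $\bP^*$-a.s., for all large $n$, there is a coupling $\QQ$ of $P_0^\omega$ and $\PP$ satisfying
\begin{align}
\QQ\Bigl(\max_{k\le n/\theta_n}|T_{k\theta_n}-\wt T_{k\theta_n}|>n^{\kappa-\delta}\Bigr)&\le n^{-\delta},\label{c1}\\
\sup_{s\le n}\QQ\bigl(|T_s-\wt T_s|>n^{\kappa-\delta}\bigr)&\le n^{-\delta},\label{c2}\\
\QQ\Bigl(\sup_{s\le n}|X_{T_s}-\wt X_{\wt T_s}|>n^{1/2-\delta}\Bigr)&\le n^{-\delta}.\label{c3}
\end{align}
If $\gamma>2$, the supremum in \eqref{c2} can be taken inside the probability.
\end{theorem}

Its first consequence is the conjecture of Ben Arous and Fribergh, in the whole range of \eqref{CLT}.

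\begin{theorem}\label{T3}
Let $\gamma>2$. For $\bP^*$-a.e.\ $\omega$, the convergence \eqref{CLT} holds under $P_0^\omega$, with the same deterministic velocity and covariance.
\end{theorem}

The next theorem holds for every bias. Part (i) states that the trace of the walk is diffusive in almost every cluster, even when the speed is zero.

\begin{theorem}\label{T4}
There is a vector $w$ with $\phi(w)=1$ such that the following hold for $\bP^*$-a.e.\ $\omega$.

(i) Under $P_0^\omega$, the process $(n^{-1/2}(X_{T_{nt}}-ntw))_{t\ge0}$ converges to a non-degenerate Brownian motion on $\ell^\perp$, whose covariance does not depend on $\omega$.

(ii) Take any sequences $b_n\ge n^{\kappa-o(1)}$ and $g_n\in\R$, and set
\[
S_n(t)=\frac{T_{nt}-g_nnt}{b_n},\qquad
S_n^{b}(t)=S_n\Bigl(\frac{\theta_n}{n}\Bigl\lfloor\frac{nt}{\theta_n}\Bigr\rfloor\Bigr),\qquad t\in[0,1].
\]
Suppose that along some subsequence, under $\PP$, either $S_n$ converges in the sense of finite dimensional distributions or $S^b_n$ converges in the $J_1$ topology. Then the same convergence, with the same limit, holds under $P_0^\omega$.
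\end{theorem}

In the zero speed regime the statement carries over to the walk itself, and thus to aging. We write $\mathrm{Asl}_\gamma(u)=\frac{\sin\gamma\pi}{\pi}\int_0^ux^{\gamma-1}(1-x)^{-\gamma}dx$.

\begin{theorem}\label{T5}
Let $\gamma<1$. The following holds for $\bP^*$-a.e.\ $\omega$. If $a_n=n^{\gamma+o(1)}$ and, along some subsequence, $(X_{\lfloor nt\rfloor}/a_n)_{t\ge0}$ converges under $\PP$ to a continuous process $Z$, then it converges to $Z$ under $P^\omega_0$. In particular, if $Z$ is $w$ times the inverse of a $\gamma$-stable subordinator, then along this subsequence, for all $\rho>0$,
\[
\lim_{r\to0}\limsup_{n\to\infty}\Bigl|P_0^\omega\bigl(|X_{\lfloor(1+\rho)n\rfloor}-X_n|\le ra_n\bigr)-\mathrm{Asl}_\gamma\bigl(1/(1+\rho)\bigr)\Bigr|=0.
\]
\end{theorem}

\begin{remark}
Theorems \ref{T2}, \ref{T3} and \ref{T4}(i) are unconditional. For $\gamma\le2$ we do not identify the annealed limits of the clock. Theorems \ref{T4}(ii) and \ref{T5} say that these limits, whatever they are, are also the quenched ones. We have not tried to optimize $\delta$.
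\end{remark}

The main work is the verification of (A-1). It rests on a martingale decomposition over the environment and on a bound for the encounters of two walks, both in the spirit of \cite{BS,BZ,RS}. Our version of this argument needs neither ellipticity nor joint regeneration times. It also needs no moment assumption, because the durations of the traps are decoupled from the encounters (Lemma \ref{Llocal}).

Theorem \ref{T1} is proved in Section \ref{S2}. Section \ref{S3} gathers estimates for a single walk. In Section \ref{S4} we check (A-1)--(A-3) and prove Theorem \ref{T2}, and in Section \ref{S5} we deduce Theorems \ref{T3}--\ref{T5}. The proofs of three lemmas of Section \ref{S3} are given in the Appendix.

\section{Proof of Theorem \ref{T1}}\label{S2}

By (A-1), (A-2) and the Cauchy--Schwarz inequality,
\[
\bE^*D(0)\le\theta^{1/8}\theta^{-1/6}+\theta^{-c_1}\le2\theta^{-c_1}.
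\]
Set $q(\omega)=K\sum_x\pi(x)D(x)$. By (A-3) and the bound on $\e$, for large $\theta$,
\[
\bE^*q\le3K^{d+2}\theta^{-c_1}\le\theta^{-c_1/2}.
\]
Since $\theta$ runs over the powers of $2$, Markov's inequality and the Borel--Cantelli lemma show that $\bP^*$-a.s.\ $q\le\theta^{-c_1/4}$ for all large $\theta$.

To a point $z\in\R^{d+1}$ attach a random index, equal to $i$ with probability $f_i(z)$. If $z$ has law $Q_x$, respectively $\mu$, the index has law $(Q_xf_i)_i$, respectively $(\mu f_i)_i$. When $Q_x$ is a probability measure, the total variation distance between these two laws is $D(x)$. Couple the indices optimally, and then draw the two points from their conditional laws given the indices. This gives a coupling of $Q_x$ and $\mu$ in which, except with probability $D(x)$, both points lie in the support of the same $f_i$. They then differ by at most $2b$ in time and $2a$ in each space coordinate.

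Fix $\omega$. By the strong Markov property, the conditional law of $(\sigma_{k+1}-\sigma_k,J_{k+1}-J_k)$ given the past is $Q_{J_k}$. Applying the above coupling block after block, we construct, together with $X$, variables $\zeta_0,\dots,\zeta_{K-1}$, each of which has conditional law $\mu$ given the previous ones. They are thus i.i.d. The probability that some block is not within $(2b,2a)$ of its $\zeta_k$ is at most
\[
\sum_{k<K}E^\omega_0D(J_k)=q(\omega).
\]
The law of $(\zeta_k)$ does not depend on $\omega$. Integrating the construction over $\omega$ therefore gives a coupling of the annealed walk with the same i.i.d.\ sequence, with failure probability at most $\bE^*q$. Glue the two couplings along $(\zeta_k)$ and sum the errors over the blocks. \qed

\section{Application to the percolation cluster}\label{S3}

By symmetry we may assume that $\ell_1\ge\ell_2\ge\dots\ge\ell_d\ge0$. A step then changes the level by at most $\ell_1\le1$. A step across a given open edge has probability at least $p_0=e^{-2\lambda}/2d$. We write $B(x,r)$ for Euclidean balls and $C,c$ for positive constants that do not depend on $\theta$.

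\subsection{The walk and its regeneration times}\label{S3.1}

Besides the results quoted in Section \ref{S1.1}, we use three published estimates. The first two are stated in Section 1 of \cite{FH}; the second is their bound on exit times from boxes, specialized to polylogarithmic sizes. The third is \cite[Theorems 8.18 and 8.21]{Gr}.

\begin{itemize}
\item[(F1)] Complete $\ell$ to an orthonormal basis $\ell,u_2,\dots,u_d$. The $\PP$-probability that $X$ leaves the box $\{x:|\phi(x)|<n,\ |x\cdot u_j|<n^{d+4}\text{ for }j\ge2\}$ elsewhere than through $H_n$ is at most $Ce^{-cn}$.
\item[(F2)] For every fixed $A$, the $\PP$-probability that $X$ stays in $B(0,(\log t)^A)$ up to time $t$ is at most $t^{-\gamma+o(1)}$ as $t\to\infty$.
\item[(F3)] The $\bP$-probability that the cluster of the origin is finite and leaves $B(0,n)$ is at most $Ce^{-cn}$.
\end{itemize}

We extend $\sP$ to carry a second walk $X'$, started at $0$ and independent of $X$ given $\omega$. Objects attached to it get a prime. Let $\cG_s$ be the $\sigma$-algebra generated by the edges with an endpoint outside $H_s$, by $X$ stopped at $T_s$, and by $X'$ stopped at $T'_s$. Under $\sP$, the edges with both endpoints in $H_s$ are independent of $\cG_s$.

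We use a variant of the regeneration times of \cite{Sz}. Call $X_m$ a \emph{gate} if $\phi(X_k)<\phi(X_m)$ for all $k<m$ and all $2d$ edges at $X_m$ are open. Call $m$ a \emph{regeneration time} if, in addition, $\phi(X_k)\ge\phi(X_m)+\ell_1$ for all $k>m$ and $\phi(X_k)\to\infty$. Let $\cD\subset\cI$ be the event that $0$ is a regeneration time, and set $\hP=\sP(\,\cdot\mid\cD)$. Let $\tau$ be the first positive regeneration time, and $\tau(s)$ the first regeneration time at a level at least $s$. For a finite path $\Gamma$ starting at $0$, we write $\hP(\Gamma)$ for the probability that $X$ begins by following $\Gamma$.

\begin{lemma}\label{Lregen}
We have $\sP(\cD)>0$, and there is $c_0>0$ such that the following hold under $\sP$ for all $s\ge0$.

(a) On $\{T_s<\infty\}$, put $y=X_{T_s}+e_1$. Given $\cG_s$, the probability that $X$ steps to $y$, that $y$ is a gate and that $X$ then follows $y+\Gamma$ is at least $c_0\hP(\Gamma)$. If also $T'_s<\infty$, and $y+\Gamma$ and $y'+\Gamma'$ are at graph distance at least $2$, then the events for $X$ and $X'$ occur together with conditional probability at least $c_0^2\,\hP(\Gamma)\hP(\Gamma')$.

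(b) Given $\tau(s)<\infty$, the walk $X_{\tau(s)+\cdot}-X_{\tau(s)}$, together with the states of the edges at the vertices it visits, has law $\hP$. It is independent of $\cG_s$ and of $X$ stopped at $\tau(s)$, taken jointly.

(c) The regeneration times cut the path into independent pieces. Apart from the initial one, they are distributed as $(X_m)_{m\le\tau}$ under $\hP$.
\end{lemma}

A quantity is called \emph{negligible} if it is $O(\theta^{-A})$ for every $A$, uniformly in the levels under consideration. Set
\[
h=\lceil(\log\theta)^2\rceil,\qquad L=h^2,\qquad R=L^{d+5}.
\]
Let $\cR$ be the event that $\cI$ occurs and, for all $s\in[0,\theta^2]$,
\begin{itemize}
\item[(R1)] $\phi(X_m)>s-h$ for all $m\ge T_s$;
\item[(R2)] $|X_m-X_{T_s}|\le R$ for all $T_s\le m\le T_{s+5L}$;
\item[(R3)] there is a regeneration time with level in $[s,s+L]$.
\end{itemize}

\begin{lemma}\label{Lreg}
The probability $\PP(\cR^c)$ is negligible.
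\end{lemma}

Let us draw some consequences. Since $\hP\le C\PP$, they hold under both $\PP$ and $\hP$. On $\cR$ the initial piece stays in $B(0,R)$, and $R$ is polylogarithmic in $\theta$. Hence the radius of a piece has moments of all orders. Taking $\theta\in[t,2t]$ and using (F2), we get
\begin{equation}\label{tail}
\PP(\tau>t)+\hP(\tau>t)\le t^{-\gamma+o(1)}.
\end{equation}
Set $w=\hE X_\tau/\hE\phi(X_\tau)$. The vector $X_\tau-\phi(X_\tau)w$ is centered under $\hP$ and lies in $\ell^\perp$. Donsker's theorem and the law of large numbers for the regeneration levels give
\begin{equation}\label{trace}
\bigl(n^{-1/2}(X_{T_{nt}}-ntw)\bigr)_{t\ge0}\Longrightarrow B^\perp,\qquad
\max_{m\le T_n}|X_m-X_{T_{\phi(X_m)\vee0}}|=o(\sqrt n)\ \text{ in probability},
\end{equation}
where $B^\perp$ is a Brownian motion on $\ell^\perp$. It is non-degenerate. Otherwise some non-zero linear form would vanish at all regeneration points under $\hP$. But each of $e_1$ and $2e_1+e_j$, $j\ge2$, is a regeneration point with positive probability (open the edges along a short path, force the walk to follow it, and continue as on $\cD$), and these vectors span $\R^d$.

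The last lemma of this subsection describes the clock inside a block. Set
\[
g=\frac{\hE(\tau\wedge\theta^\kappa)}{\hE\phi(X_\tau)},\qquad \Delta(s,s')=T_{s'}-T_s-g\,(s'-s).
\]
Let $W(s,s')$ be the total duration of those pieces that meet $[T_s,T_{s'}]$ and last longer than $\theta^\kappa$.

\begin{lemma}\label{Llin}
Let $\eta>0$. Outside an event of negligible $\PP$-probability, for all $0\le s\le s'\le\theta^2$ with $s'-s\le\theta$,
\begin{gather}
|X_{T_{s'}}-X_{T_s}-(s'-s)w|\le\theta^{1/2+\eta},\label{lin1}\\
-\theta^{\kappa+\eta}\le\Delta(s,s')\le\theta^{\kappa+\eta}+W(s,s').\label{lin2}
\end{gather}
Moreover, there is $c(\eta)>0$ such that for large $\theta$, all $s\le\theta^2-\theta$ and fixed $\e\in(0,1)$,
\begin{equation}\label{lin3}
\PP\bigl(W(s,s+\theta)>\theta^{\kappa+\eta}\bigr)\le\theta^{-c(\eta)},\qquad
\PP\bigl(W(0,\theta^{1+\e})>0\bigr)\le\theta^{1+\e-\gamma\kappa+o(1)}.
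\end{equation}
\end{lemma}

\subsection{Local increments of the clock}\label{S3.2}

We now fix the resolution in Theorem \ref{T1}, together with a quantity $\beta$ that will bound the influence of one level:
\begin{equation}\label{scales}
\vs=\frac1{20(d+1)},\qquad a=\theta^{1/2-\vs},\qquad b=\theta^{\kappa-\vs},\qquad\beta^2=\theta^{-1+3\vs}.
\end{equation}
On $\cI$ define
\[
V_s=1\wedge\Bigl(\frac{T_{s+4L}-T_s}{b}+\frac{2R}{a}\Bigr).
\]
The second bound below says that conditioning on what happened $2L$ levels earlier cannot make a deep trap much more likely.

\begin{lemma}\label{Llocal}
For large $\theta$ and all $0\le s\le\theta^2$ we have $\EE V_s^2\le\beta^2$. If $s\ge2L$ and $A\in\cG_{s-2L}$, then $\sE[V_s^2;A\cap\cI]\le\beta^2\sP(A)$ up to a negligible term.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the exit time of $B(0,2R)$. For any $\eta>0$, (F2) gives $\PP(\mathcal T>t)\le t^{-\gamma+o(1)}$ uniformly in $t\ge\theta^\eta$. Integrating, and letting $\eta\to0$, we obtain
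\begin{equation}\label{exit}
\EE(1\wedge\mathcal T/b)^2\le b^{-\min(\gamma,2)}\theta^{o(1)}\le\theta^{-1+2\vs+o(1)}.
\end{equation}
Also $(R/a)^2=\theta^{-1+2\vs+o(1)}$. If $s<2L$, then $T_{s+4L}\le\mathcal T$ on $\cR$, and the claim follows.

Let $s\ge2L$. For $x$ with $\phi(x)\in[s,s+1)$ put
\[
u(x)=E_x^\omega\bigl[(1\wedge T_{s+4L}/b)^2;\ X\text{ reaches }H_{s+4L}\text{ without leaving }B(x,R)\cap H_{s-L}\bigr].
\]
This is a function of the edges inside $H_{s-2L}$, so it is independent of $\cG_{s-2L}$. By translation invariance, \eqref{exit} and (F3), $\bE u(x)\le\theta^{-1+2\vs+o(1)}$. On $\cR$, the point $X_{T_s}$ lies in $B(X_{T_{s-2L}},R)$, and the path from $X_{T_s}$ satisfies the restriction in $u$. The strong Markov property at $T_s$ thus gives, up to a negligible term,
\[
\sE\bigl[(1\wedge(T_{s+4L}-T_s)/b)^2;A\cap\cI\bigr]\le\sE\Bigl[\sum_{x}u(x);\ A,\ T_{s-2L}<\infty\Bigr]\le CR^d\,\theta^{-1+2\vs+o(1)}\,\sP(A),
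\]
where $x$ runs over $B(X_{T_{s-2L}},R)\cap H_s\setminus H_{s+1}$. Since $R=\theta^{o(1)}$, this proves the second claim. The first follows by taking for $A$ the whole space, as the spare factor $\theta^{\vs}$ absorbs constants.
\end{proof}

\section{Verification of Conditions (A-1)--(A-3)}\label{S4}

In Section \ref{S4.1} we show that two walks in the same cluster seldom come close to each other. This yields (A-1) in Section \ref{S4.2}. Conditions (A-2) and (A-3) are checked in Section \ref{S4.3}, and Theorem \ref{T2} is proved in Section \ref{S4.4}.

\subsection{Encounters of two walks}\label{S4.1}

For integer $s\ge0$, let
\[
A_s=\bigl\{T_s<\infty,\ T'_s<\infty,\ |X_{T_s}-X'_{T'_s}|\le5R\bigr\}\in\cG_s .
\]

\begin{proposition}\label{Penc}
We have $\sum_{s=0}^{\theta}\sP(A_s)\le\theta^{1/2+o(1)}$.
\end{proposition}

\begin{proof}
Fix a non-zero linear form $\psi$ with $\psi(w)=0$. It is not a multiple of $\phi$, so $\psi(B^\perp)$ is a Brownian motion with positive variance. When both hitting times are finite, put $G_s=\psi(X_{T_s})-\psi(X'_{T'_s})$.

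\emph{Step 1: opening a gap.} We claim that for every $r_0$ there are an integer $s_0$ and $c>0$ such that, for all $s$, on $\{T_s,T'_s<\infty\}$,
\begin{equation}\label{open}
\sP\bigl(|G_{s+s_0}|\ge r_0\mid\cG_s\bigr)\ge c.
\end{equation}
Since $\psi$ is not a multiple of $\phi$, there is $j\ge2$ with $\psi_j:=\psi(e_j)-(\ell_j/\ell_1)\psi(e_1)\ne0$. Let one walk make $k$ steps $e_j$ followed by steps $e_1$, and let the other make only steps $e_1$, until both reach $H_{s+s_0}$, where $s_0=k+2$. This changes $G$ by $\pm k\psi_j+O(1)$. The sign depends on which walk makes the detour, so we may choose it to agree with the sign of $G_s$. For large $k$ we get $|G_{s+s_0}|\ge r_0$. The two paths have bounded length and lie in $H_s$. Their edges are therefore all open with conditional probability bounded below, and each step then has probability at least $p_0$. This proves \eqref{open}.

\emph{Step 2: widening the gap.} There is $c_2>0$ with the following property. For every integer $\Lambda\ge2$ there is $r_0$ such that, for all integers $r\ge r_0$ and all $s$, on $\{|G_s|\ge r\}$,
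\begin{equation}\label{widen}
\sP\bigl(|G_u|\ge r/4\text{ for all }u\in[s,s+\Lambda^2r^2],\ \ |G_{s+\Lambda^2r^2}|\ge\Lambda r\ \big|\ \cG_s\bigr)\ge c_2/\Lambda .
\end{equation}
To see this, assume that $G_s\ge r$. Start two independent paths with law $\hP$ from $X_{T_s}+e_1$ and $X'_{T'_s}+e_1$, and stop them on reaching $H_{s+\Lambda^2r^2}$. By \eqref{trace}, for these paths the process $((G_{s+r^2t}-G_s)/r)_{t\le\Lambda^2}$ converges as $r\to\infty$ to a non-degenerate Brownian motion $Y$, uniformly in the starting points. The reflection principle gives
\[
P\bigl(1+Y_t>\tfrac12\text{ for all }t\le\Lambda^2,\ \ 1+Y_{\Lambda^2}>2\Lambda\bigr)=P\bigl(2\Lambda-1<Y_{\Lambda^2}\le2\Lambda\bigr)\ge c/\Lambda .
\]
By the second part of \eqref{trace}, with probability tending to one every vertex of either path is within $o(r)$ of the point where that path first reaches its level. So the two paths are at distance at least $2$ whenever $G$ stays above $r/4$. Hence, for large $r$, they satisfy the event in \eqref{widen} and are at distance at least $2$ with probability at least $c/(2\Lambda)$. Summing the bound of Lemma \ref{Lregen}(a) over such pairs of paths proves \eqref{widen}.

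\emph{Step 3: conclusion.} Let $\eta>0$ and choose $\Lambda$ with $c_2/\Lambda\ge\Lambda^{-1-\eta}$. Starting from level $s$, apply \eqref{open}, and then \eqref{widen} with $r=r_0\Lambda^j$ for $j=0,1,\dots$, until $\Lambda^{2j}\ge\theta$. Given $\cG_s$, all these events occur with probability at least $c\,\theta^{-(1+\eta)/2}$. When they do, $|G_u|\ge c\sqrt{u-s}$ for all $u\in[s+s_0,s+\theta]$. For large $\theta$ this implies the event
\[
E_s=\{A_u\text{ fails for every integer }u\in[s+R^3,s+\theta]\}.
\]
Any two integers $s\in[0,\theta]$ for which $A_s\cap E_s$ occurs differ by less than $R^3$. Therefore
\[
c\,\theta^{-(1+\eta)/2}\sum_{s=0}^\theta\sP(A_s)\le\sum_{s=0}^\theta\sP(A_s\cap E_s)\le R^3 .
\]
As $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Verification of Condition (A-1)}\label{S4.2}

\begin{proposition}\label{Pvar}
Uniformly over functions $f:\R\times\R^d\to[0,1]$ such that $|f(t,x)-f(t',x')|\le|t-t'|/b+|x-x'|/a$, we have
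\[
\bE^*\bigl[(Q_0f-\mu f)^2\bigr]\le\theta^{1/2+o(1)}\beta^2 .
\]
\end{proposition}

The proposition applies to $f_i/d$. Since $1/2-1+3\vs<-1/3$, it implies (A-1).

\begin{proof}
Set $F=(f(T_\theta,X_{T_\theta})-\mu f)\one_{\{T_\theta<\infty\}}$, and define $F'$ in the same way from $X'$. Then
\[
\bP(\cI)\,\bE^*\bigl[(Q_0f-\mu f)^2\bigr]\le\bE\bigl[(E_0^\omega F)^2\bigr]=\sE[FF'].
\]
Consider the martingales $M_s=\sE[F\mid\cG_s]$ and $M'_s=\sE[F'\mid\cG_s]$. With $s_-=3L$ and $s_+=\theta-3L$, orthogonality of increments gives
\begin{equation}\label{orth}
\sE[FF']=\sE[M_{s_-}M'_{s_-}]+\sum_{s=s_-}^{s_+-1}\sE\bigl[(M_{s+1}-M_s)(M'_{s+1}-M'_s)\bigr]+\sE\bigl[(F-M_{s_+})(F'-M'_{s_+})\bigr].
\end{equation}
Below, $\approx$ denotes equality up to a term that is negligible in $L^2(\sP)$. All the variables involved are bounded. By (F3) and Lemma \ref{Lreg}, for $L\le s\le\theta$ the events $\{T_s<\infty\}$, $\cI$ and $\cR$ differ by sets of negligible probability.

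\emph{Step 1: the value after a regeneration.} For $\phi(x)\le\theta$ set
\[
\Phi(t,x)=\hE f\bigl(t+T_{\theta-\phi(x)},\,x+X_{T_{\theta-\phi(x)}}\bigr)-\mu f,
\]
and set $\Phi=0$ otherwise. By Lemma \ref{Lregen}(b) and (R3), for $u\le s\le s_+$,
\begin{equation}\label{value}
M_u\approx\sE\bigl[\Phi(\tau(s),X_{\tau(s)})\one_\cI\mid\cG_u\bigr].
\end{equation}
Let $x,x'$ have levels in $[0,\theta]$ that differ by at most $4L$, and let $u$ be the smaller of $\theta-\phi(x)$ and $\theta-\phi(x')$. Use the same path in the definitions of $\Phi(t,x)$ and $\Phi(t',x')$. On $\cR$, the difference between the two stopping levels changes $f$ by at most $V_u$. Since $\hE V_u\le C\beta$ by Lemma \ref{Llocal},
\begin{equation}\label{lip}
|\Phi(t,x)-\Phi(t',x')|\le1\wedge\Bigl(\frac{|t-t'|}{b}+\frac{|x-x'|}{a}\Bigr)+C\beta .
\end{equation}

\emph{Step 2: the two boundary terms.} On $\cR$, (R3) and \eqref{lip} give
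\[
|\Phi(\tau(s_-),X_{\tau(s_-)})-\Phi(0,0)|\le V_0+C\beta .
\]
The $\PP$-mean of $\Phi(\tau(s_-),X_{\tau(s_-)})$ is negligible, because $\EE F=0$. Hence $|\Phi(0,0)|\le C\beta$, and \eqref{value} yields $\sE M_{s_-}^2\le C\beta^2$. Next, on $\cR$ the variable $F$ is within $V_{s_+}$ of the $\cG_{s_+}$-measurable variable $(f(T_{s_+},X_{T_{s_+}})-\mu f)\one_{\{T_{s_+}<\infty\}}$. So $\sE(F-M_{s_+})^2\le C\beta^2$. The first and last terms in \eqref{orth} are thus at most $C\beta^2$.

\emph{Step 3: localization of the increments.} Fix $s_-\le s<s_+$. Let $\rho$ be the first time $m<T_{s+2L}$ such that $X_m$ is a gate with level in $[s+1,s+1+L]$ and
\[
\phi(X_k)\ge\phi(X_m)+\ell_1\qquad\text{for }m<k\le T_{s+2L}.
\]
On $\cR$ we have $\rho=\tau(s+1)$. Indeed, $\tau(s+1)$ has these properties by (R3), and by (R1) at level $s+2L$ any time having them is a regeneration time. Define
\[
Y_s=\Phi(\rho,X_\rho)-\Phi(T_s,X_{T_s})
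\]
on the event that $T_{s+2L}<\infty$, that $\rho$ exists, and that $X$ stays in $B(X_{T_s},R)$ during $[T_s,T_{s+2L}]$. Set $Y_s=0$ otherwise. The variable $\Phi(T_s,X_{T_s})\one_{\{T_s<\infty\}}$ is $\cG_s$-measurable. So \eqref{value}, used with $\tau(s+1)$ for $u=s$ and $u=s+1$, gives
\[
M_{s+1}-M_s\approx N_s:=\sE[Y_s\mid\cG_{s+1}]-\sE[Y_s\mid\cG_s].
\]

Condition on $\cG_s$. Then $N_s$ is centered. It is a function of the edges that touch $B(X_{T_s},R)$, and of the path of $X$ from time $T_s$ until it reaches $H_{s+1}$ or leaves this ball. The same holds for $N'_s$ with the ball around $X'_{T'_s}$. If no edge touches both balls, $N_s$ and $N'_s$ are therefore conditionally independent. Let $\bar A_s\in\cG_s$ be the event that $T_s,T'_s<\infty$ and $|X_{T_s}-X'_{T'_s}|\le2R+2$. We have shown that $\sE[N_sN'_s\mid\cG_s]=0$ outside $\bar A_s$. By the symmetry between the two walks and Jensen's inequality,
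\begin{equation}\label{cov}
|\sE[N_sN_s']|\le\sE[N_s^2;\bar A_s]\le\sE[Y_s^2;\bar A_s].
\end{equation}

\emph{Step 4: summation.} On $\cR$ we have $|Y_s|\le V_s+C\beta$, by \eqref{lip}. By (R2), $\bar A_s\cap\cR\cap\cR'\subset A_{s-2L}$. Lemma \ref{Llocal} now bounds \eqref{cov} by $C\beta^2\sP(A_{s-2L})$ plus a negligible term. Summing over $s$ in \eqref{orth} and using Proposition \ref{Penc} completes the proof.
\end{proof}

\subsection{Verification of Conditions (A-2) and (A-3)}\label{S4.3}

Apply Lemma \ref{Llin} with $\eta=\vs$. There is $c_1\in(0,1/24)$ such that, with $\PP$-probability at least $1-\theta^{-c_1}$,
\[
|T_\theta-g\theta|\le2\theta^{\kappa+\vs},\qquad|X_{T_\theta}-\theta w|\le\theta^{1/2+\vs}.
\]
This region meets the supports of at most $C\theta^{2(d+1)\vs}=C\theta^{1/10}$ of the functions $f_i$. Hence (A-2) holds, with a constant $c_1$ that does not depend on $\e$.

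We turn to (A-3), for any fixed $\e\in(0,1)$. Let $Q^\circ_x$ be the part of $Q_x$ coming from paths that stay in $H_{\phi(x)-L}$ up to time $\sigma_1$. Define $D^\circ(x)$ from $Q^\circ_x$ as in \eqref{Dpi}, and put
\[
U(x)=D^\circ(x)\one_{\{Q_x^\circ\ne0\}},\qquad \epsilon(x)=P_x^\omega\bigl(X\text{ ever leaves }H_{\phi(x)-L}\bigr).
\]
If $x$ is in the infinite cluster, then $D(x)\le D^\circ(x)\le D(x)+\epsilon(x)$, and $Q^\circ_x=0$ forces $\epsilon(x)=1$. Therefore $|D(x)-U(x)|\le\epsilon(x)$. If $x$ is in a finite cluster, then $U(x)=0$ unless this cluster leaves $B(x,\theta/2)$. By translation invariance, (R1) and (F3),
\begin{equation}\label{U}
\bE U(x)\le\bE^*D(0)+\text{a negligible term}.
\end{equation}

Let $1\le k<K$. The point $J_k$ is the first point of the walk at its level, and $k\theta\le\phi(J_k)\le k\theta+K$. By (R1), $\EE\,\epsilon(J_k)$ is negligible. On $\cR$, $J_k$ lies in $B(X_{T_{k\theta-2L}},KR)\cap H_{k\theta}$. For $x\in H_{k\theta}$, the variable $U(x)$ is independent of $\cG_{k\theta-2L}$ under $\sP$. Bounding $U(J_k)$ by the sum of $U$ over this set and using \eqref{U}, we get
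\[
\EE D(J_k)\le C(KR)^d\bigl(\bE^*D(0)+\theta^{-1}\bigr).
\]
The same bound is trivial for $k=0$. Since $CR^d\le K$ for large $\theta$, averaging over $k$ gives (A-3).

\subsection{Conclusion of the proof}\label{S4.4}

We now prove Theorem \ref{T2}. Choose $\e<\min(\vs,c_1/(3d+6))$; if $\gamma>2$, require also $\e<\gamma/2-1$. Set $\eta=\e/4$. We will use the following observation repeatedly:
\begin{equation}\label{BC}
\PP(E_\theta)\le\theta^{-2c}\text{ for large }\theta\quad\Longrightarrow\quad \bP^*\text{-a.s., }\ P^\omega_0(E_\theta)\le\theta^{-c}\text{ for large }\theta .
\end{equation}
It follows from Markov's inequality and the Borel--Cantelli lemma.

By Lemma \ref{Llocal}, $\PP(T_{s+1}-T_s>b)\le\beta^2$. So, outside an event of $\PP$-probability at most $2K^2\beta^2$,
\begin{equation}\label{extra}
T_{k\theta+K}-T_{k\theta}\le Kb\qquad\text{for all }k\le K.
\end{equation}
Take the coupling $\QQ$ of Theorem \ref{T1}. By \eqref{BC}, there is an event of $\QQ$-probability at least $1-\theta^{-c}$ on which the conclusion of that theorem holds and both walks satisfy $\cR$, \eqref{lin1}, \eqref{lin2} and \eqref{extra}. We work on this event. As $T_{k\theta}\le\sigma_k\le T_{k\theta+K}$ and $\e<\vs$, for all $k\le K$ we have
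\begin{equation}\label{grid}
|T_{k\theta}-\wt T_{k\theta}|\le6Kb\le\theta^\kappa,\qquad
|X_{T_{k\theta}}-\wt X_{\wt T_{k\theta}}|\le4\sqrt d\,Ka+2KR\le\theta^{1/2}.
\end{equation}

Let $s\in[k\theta,(k+1)\theta]$ with $k<K$. By \eqref{grid} and \eqref{lin1},
\begin{equation}\label{space}
|X_{T_s}-\wt X_{\wt T_s}|\le3\theta^{1/2+\eta}.
\end{equation}
The lower bound in \eqref{lin2}, applied on both sides of $s$, gives
\[
-\theta^{\kappa+\eta}\le\Delta(k\theta,s)\le\Delta(k\theta,(k+1)\theta)+\theta^{\kappa+\eta},
\]
and likewise for $\wt\Delta$. By \eqref{grid}, $\Delta(k\theta,(k+1)\theta)$ and $\wt\Delta(k\theta,(k+1)\theta)$ differ by at most $2\theta^\kappa$. By \eqref{lin2} and \eqref{lin3}, the latter is at most $2\theta^{\kappa+\eta}$, except with probability $\theta^{-c(\eta)}$. Hence, for each such $s$,
\begin{equation}\label{time}
|T_s-\wt T_s|\le C\theta^{\kappa+\eta}
\end{equation}
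outside a further event of probability $\theta^{-c(\eta)}$. If $\gamma>2$, then $1+\e-\gamma\kappa<0$. By \eqref{lin3} and \eqref{BC}, we may then also assume that $W(0,\theta^{1+\e})=0$ for both walks. In this case \eqref{lin2} and \eqref{grid} give \eqref{time} for all $s\le K\theta$ at once.

For large $n$, let $\theta_n$ be the smallest power of $2$ with $\theta_n^{1+\e}\ge2n$. Then $K\theta_n\ge n$ and $\theta_n\asymp n^{1/(1+\e)}$. Since $\kappa\ge1/2$ and $\eta=\e/4$, we have $(\kappa+\eta)/(1+\e)<\kappa$ and $(1/2+\eta)/(1+\e)<1/2$. For $\delta$ small enough, \eqref{grid}, \eqref{time} and \eqref{space} thus yield \eqref{c1}, \eqref{c2} and \eqref{c3}. \qed

\section{Quenched limit theorems}\label{S5}

Throughout this section we fix $\omega$ in the set of full measure on which Theorem \ref{T2} holds and $P^\omega_0(\cR)\to1$; see \eqref{BC}. This set does not depend on any choice of normalization or subsequence.

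\subsection{Proof of Theorem \ref{T3}}
Here $\kappa=1/2$. With $\QQ$-probability tending to one, both walks satisfy $\cR$ for $\theta=\theta_n$, and for all $s\le n$,
\[
|T_s-\wt T_s|\le n^{1/2-\delta},\qquad|X_{T_s}-\wt X_{\wt T_s}|\le n^{1/2-\delta}.
\]
Let $m<n$, and let $s,s'<n$ be the integers with $T_s\le m<T_{s+1}$ and $\wt T_{s'}\le m<\wt T_{s'+1}$. Then $\wt T_{s'}-\wt T_{s+1}\le n^{1/2-\delta}$. A step gains at most one unit of level, so $s'-s\le n^{1/2-\delta}+2$. By symmetry the same bound holds for $s-s'$. Using (R2) we obtain
\[
|X_m-\wt X_m|\le|X_m-X_{T_s}|+|X_{T_s}-\wt X_{\wt T_s}|+|\wt X_{\wt T_s}-\wt X_m|\le CRn^{1/2-\delta}.
\]
Thus $n^{-1/2}\max_{m<n}|X_m-\wt X_m|\to0$ in $\QQ$-probability. Since $\wt X$ satisfies \eqref{CLT}, so does $X$, on every bounded time interval. \qed

\subsection{Proof of Theorem \ref{T4}}
Part (i) follows from \eqref{c3} and \eqref{trace}. For (ii), note that $n^{\kappa-\delta}/b_n\to0$ and that the centering is the same for both walks. By \eqref{c2}, $S_n(t)-\wt S_n(t)\to0$ in $\QQ$-probability for each $t$. By \eqref{c1}, $\sup_{t\le1}|S^b_n(t)-\wt S_n^b(t)|\to0$ in $\QQ$-probability. \qed

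\subsection{Proof of Theorem \ref{T5}}
Here $\kappa=1/\gamma$. Choose $\eta>0$ so small that $(\gamma+\eta)(\kappa-\delta)<1$ and $(\gamma+\eta)(1-\delta)<\gamma$. Use the coupling of Theorem \ref{T2} with $N=\lceil n^{\gamma+\eta}\rceil$ in place of $n$, and write $\theta=\theta_N$. Fix $A>0$. Since $\PP$-a.s.\ $T_N=N^{1/\gamma+o(1)}$, we have $\wt T_{N/2}>2An$ with probability tending to one.

Assume that this holds, that the bounds in \eqref{c1} and \eqref{c3} are respected, and that both walks satisfy $\cR$. Each $m\le An$ then lies in an interval $[T_{k\theta},T_{(k+1)\theta}]$ with $(k+1)\theta\le N$. By \eqref{c1}, there is $m'\in[\wt T_{k\theta},\wt T_{(k+1)\theta}]$ with $|m-m'|\le N^{\kappa-\delta}=o(n)$. By \eqref{c3} and (R2),
\[
|X_m-\wt X_{m'}|\le N^{1/2-\delta}+2R\theta=o(a_n).
\]
The rescaled annealed walk has a continuous limit, so $|\wt X_m-\wt X_{m'}|=o(a_n)$ in probability, uniformly in $m\le An$. This proves the first claim. For the second, the inverse of a $\gamma$-stable subordinator is constant on $[1,1+\rho]$ with probability $\mathrm{Asl}_\gamma(1/(1+\rho))$; see \cite[Chapter III]{Be}. \qed

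\section{Appendix}\label{S6}

\begin{proof}[Proof of Lemma \ref{Lregen}]
On $\cI$, the sequence $\phi(X_m)$ tends to infinity and so attains its minimum. By the Markov property and translation invariance, with positive probability the walk started at $2e_1$ stays in $H_{2\ell_1}$ and its level tends to infinity. Now open the edges at $0$ and the edge $\{e_1,2e_1\}$. Inside $H_{2\ell_1}$ this changes only the transition probabilities at $2e_1$, and by a bounded factor. That vertex is visited finitely often, so the event keeps a positive probability. Preceding it by the steps $0\to e_1\to2e_1$ shows that $\sP(\cD)>0$.

(a) We may assume that $\hP(\Gamma)>0$. All edges at the vertices of $y+\Gamma$ then have both endpoints in $H_s$, so they are independent of $\cG_s$. When the edges at $y$ are open, the step to $y$ has probability at least $p_0$, whatever the other edges are. The probability in question is therefore at least
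\[
p_0\,\sP(\text{the edges at }0\text{ are open and }X\text{ follows }\Gamma)\ge p_0\,\sP(\cD)\,\hP(\Gamma).
\]
If two paths are at distance at least $2$, no edge touches both. The quenched probabilities of following them are then independent, and the bounds multiply.

(b), (c) Fix a path $x_0,\dots,x_m$ such that $x=x_m$ has level at least $s$ and higher than all of $x_0,\dots,x_{m-1}$. Suppose that $X$ follows this path and that $m$ is a regeneration time. After time $m$ the walk stays in $H_{\phi(x)+\ell_1}$. So whether an earlier time is a regeneration time is decided by the path up to time $m$ and by the edges at $x_0,\dots,x_{m-1}$. The event that $X$ follows the path and $\tau(s)=m$ is therefore the intersection of an event concerning these data with the shift of $\cD$ to $(m,x)$.

The edges at $x_0,\dots,x_{m-1}$, and those generating $\cG_s$, have an endpoint outside $H_{\phi(x)}$. On the shift of $\cD$, the edges at $x$ are all open, and the edges at the vertices visited later have both endpoints in $H_{\phi(x)}$. Apart from the prescribed edges at $x$, the past and the future thus involve disjoint sets of edges. By the Markov property at time $m$, the probability factorizes, and the factor for the future is proportional to $\hP$. Summing over the paths gives (b). The same argument applies to $\tau$, under $\sP$ or under $\hP$, since after time $\tau$ the constraint defining $\cD$ holds automatically. Iterating it gives (c). The regeneration times are $\PP$-a.s.\ finite by Lemma \ref{Lreg}, whose proof uses only (a).
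\end{proof}

\begin{proof}[Proof of Lemma \ref{Lreg}]
We first claim that
\begin{equation}\label{back}
\PP\bigl(\inf\nolimits_m\phi(X_m)\le-n\bigr)\le Ce^{-cn}.
\end{equation}
Let the walk exit the box of (F1) of size $n$. Then let it exit boxes of sizes $n,2n,4n,\dots$, each centered at the previous exit point. If all exits occur through the front, the level never reaches $-n$. As long as this is the case, the center of the box of size $2^jn$ takes at most $(2^jn)^C$ values. By the strong Markov property, a union bound over the center, and translation invariance, the first bad exit occurs at this box with probability at most $(2^jn)^Ce^{-c2^jn}$. Summing over $j$ gives \eqref{back}.

By (F1), outside a negligible event the walk stays in $B(0,\theta^C)$ up to time $T_{2\theta^2}$. Each $T_s$ is the time of the first visit to some vertex. At the first visit to each vertex of this ball, apply \eqref{back} with $n=h$ and (F1) with $n=5L$. A union bound shows that (R1) and (R2) hold for all $s\le2\theta^2$ outside a negligible event.

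For (R3), fix an integer $s\le\theta^2+1$ and put $u_i=s+3hi$ for $0\le i\le\lceil h/4\rceil$. For $i<h/4$, say that trial $i$ succeeds if the walk steps from $X_{T_{u_i}}$ to $y=X_{T_{u_i}}+e_1$, the point $y$ is a gate, and the walk then reaches $H_{u_{i+1}}$ while staying in $H_{\phi(y)+\ell_1}$. This event belongs to $\cG_{u_{i+1}}$. By Lemma \ref{Lregen}(a), on $\{T_{u_i}<\infty\}$ its conditional probability given $\cG_{u_i}$ is at least $c_0$. So the probability that $\cI$ occurs and all trials fail is at most $(1-c_0)^{h/4}$, which is negligible. If trial $i$ succeeds and (R1) holds at level $u_{i+1}$, then $y$ is a regeneration point, with level in $[s,s+L-1]$. A union bound over $s$ gives (R3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Llin}]
Each piece other than the initial one gains at least $\ell_1$ in level. So at most $C\theta^2$ pieces start below level $\theta^2$, and at most $C\theta$ meet a given range of $\theta$ levels. Under $\hP$ the variables
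\[
X_\tau-\phi(X_\tau)w\qquad\text{and}\qquad\tau\wedge\theta^\kappa-g\,\phi(X_\tau)
\]
are centered. The first has bounded variance. By \eqref{tail} and the identity $\kappa\min(\gamma,2)=1$, the second has variance at most $C\,\hE(\tau\wedge\theta^\kappa)^2\le\theta^{2\kappa-1+o(1)}$. Outside a negligible event, they are bounded by $\theta^{o(1)}$ and $\theta^{\kappa+o(1)}$ respectively. Truncating them at these values changes their means by negligible amounts.

By Bernstein's inequality and a union bound, outside a negligible event all sums of these variables over at most $C\theta$ consecutive pieces, among the first $C\theta^2$, are at most $\theta^{1/2+\eta/2}$ and $\theta^{\kappa+\eta/2}$ in absolute value. On $\cR$, the two incomplete pieces at the ends of $[T_s,T_{s'}]$ contribute at most $CR$ to the displacement and to the level. They contribute between $0$ and $2\theta^\kappa$ to the time, unless they are counted in $W(s,s')$. Truncation at $\theta^\kappa$ lowers the total duration of the complete pieces by an amount between $0$ and their contribution to $W(s,s')$. This proves \eqref{lin1} and \eqref{lin2}.

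On $\cR$, a piece that meets $[T_s,T_{s+\theta}]$ starts at a level in $[s-L-1,s+\theta+1]$. The starting level of a piece is determined by the earlier pieces. By \eqref{tail}, the expected number of pieces that start in this range and last longer than $t$ is thus at most $C\theta\,t^{-\gamma+o(1)}$. Recall that $\gamma\kappa\ge1$. Taking $t=\theta^\kappa$ and $t=\theta^{\kappa+\eta/2}$, we see that with probability at least $1-\theta^{-c(\eta)}$ at most $\theta^{\eta/2}$ of them last longer than $\theta^\kappa$, and none lasts longer than $\theta^{\kappa+\eta/2}$. This is the first bound in \eqref{lin3}. The second follows from the same first moment estimate over $\theta^{1+\e}$ levels.
\end{proof}

\end{document}
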